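\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,algorithm,algorithmic,hyperref}
\newcommand{\bs}{\boldsymbol}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\A}{\bs A}
\newcommand{\ba}{\bs a}
\newcommand{\bb}{\bs b}
\newcommand{\bd}{\bs d}
\newcommand{\g}{\bs g}
\newcommand{\x}{\bs x}
\newcommand{\y}{\bs y}
\newcommand{\bu}{\bs u}
\newcommand{\bxi}{\bs\xi}
\newcommand{\bga}{\bs\gamma}
\newcommand{\bnu}{\bs\nu}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Blind Gain Calibration at the Optimal Rate:\\ Arbitrary Gains, Arbitrary Subspaces}
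\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uncalibrated sensors multiply each of $N$ random linear measurements of a $k$-dimensional signal by an unknown gain. When the gains lie in a prescribed subspace of dimension $h$, there are $k+h-1$ degrees of freedom. The known guarantees for efficient algorithms exceed this count by logarithmic factors, and by factors that measure the coherence of the subspace and the peakiness of the gains. We show that none of these factors is needed. For every subspace and every vector of non-zero real or complex gains in it, a polynomial-time algorithm recovers the signal and the gains, up to scaling, with high probability from $N\ge C(k+h)$ measurements. This holds for Gaussian sensing vectors, and more generally for sub-Gaussian ones under a mild anti-concentration hypothesis. In particular, it gives the optimal order of sample complexity for randomised blind deconvolution. If the gains are moderately flat, the hypothesis can be dropped, and the failure probability is exponentially small in $N$. Both results are stable under noise. The main new tool is a randomised procedure that equalises the gains without estimating them.

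\medskip
\noindent{\em Keywords: Blind calibration, blind deconvolution, sample complexity, bilinear inverse problems, leverage scores.}
\end{abstract}

\section{Introduction}

A sensor array with unknown gains does not measure a signal, but the entrywise product of its ideal measurements with a second unknown vector. Recovering both factors without training signals is known as \emph{blind calibration}. In the Fourier domain, the same equations describe \emph{blind deconvolution}.

Cambareri and Jacques~\cite{CJ} proved that projected gradient descent solves this problem for sub-Gaussian sensing vectors under three restrictions: the gains must be close to $1$, the number of measurements must exceed the number of unknowns by a squared logarithm, and a further price is paid if the subspace containing the gains is coherent. This paper asks whether an efficient algorithm needs any of these restrictions, and answers that it does not.

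\subsection{Sensing Models}

Throughout, $\K$ is $\mathbb R$ or $\mathbb C$, and $\odot$ is the entrywise product.

\begin{definition}[Uncalibrated Sensing Model with Subspace Priors]\label{def:model}
Fix a known subspace $\cB\subset\K^N$ of dimension at most $h$, unknown non-zero gains $\g\in\cB$, and an unknown non-zero signal $\x\in\K^k$. We observe
\begin{equation}\label{eq:model}
\y=\g\odot\A\x,
\end{equation}
where $\A\in\K^{N\times k}$ is known and has rows $\ba_i^\top$. The $\ba_i$ are independent copies of a random vector $\ba$ such that $\E\,\ba\ba^*=\bs I_k$ and, for a known $\alpha\ge2$,
\begin{equation}\label{eq:subg}
\E\exp\big(|\ba^\top\bu|^2/\alpha^2\big)\le2\quad\text{for all unit vectors }\bu.
\end{equation}
\end{definition}

This contains the multi-snapshot model of~\cite{CJ}, in which $m$ sensors take $p$ snapshots $\y_l=\g\odot\A_l\bs Z\bs z$ of a signal in a $k$-dimensional subspace of $\mathbb R^n$ with orthonormal basis $\bs Z$. Indeed, stacking the snapshots gives \eqref{eq:model} with $N=mp$, sensing vectors $\bs Z^\top\ba_{i,l}$, and gains $\bs 1_p\otimes\g$ in a subspace whose dimension is still $h$. In the absence of priors, $k=n$ and $h=m$.

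Each of our two recovery theorems uses one, and only one, of the following conditions. The first concerns the sensing vectors.

\begin{definition}[Anti-Concentration]\label{def:anti}
The model is \emph{anti-concentrated} if $\E|\ba^\top\x|^{-1/\alpha}\le\alpha$ once $\x$ is scaled to unit norm.
\end{definition}

Real and complex standard Gaussian vectors satisfy \eqref{eq:subg} and Def.~\ref{def:anti} with $\alpha=2$, for every $\x$. Def.~\ref{def:anti} also holds, with a dimension-free $\alpha$, for real vectors with independent entries of bounded density, since their marginals have bounded density~\cite{RV}. The second condition concerns the gains.

\begin{definition}[Flat Gains]\label{def:flat}
Given $s\in(0,2]$ and $\kappa\ge1$, a vector $\g\ne\bs0$ is \emph{$(s,\kappa)$-flat} if
$\frac1N\sum_i|g_i|^{2+s}\le\kappa\big(\frac1N\sum_i|g_i|^2\big)^{1+s/2}$.
\end{definition}

Gains with peak-to-energy ratio $\mu_{\rm p}\coloneqq\sqrt N\|\g\|_\infty/\|\g\|$ are $(2,\mu_{\rm p}^2)$-flat. In particular, gains of mean $1$ with $\|\g-\bs1\|_\infty\le\rho$ are $(2,4)$-flat for every $\rho\le1$.

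\subsection{Relation to Prior Works}

We write $\mu_{\max}^2\in[1,N/h]$ for the coherence of $\cB$, that is, $N/h$ times the largest squared row norm of an orthonormal basis.

\medskip\noindent{\em General Literature on Identifiability:} Generic bilinear problems of this type are identifiable from $\mathcal O(k+h)$ measurements~\cite{LLB,KK}. These results are algebraic and do not supply an efficient algorithm.

\medskip\noindent{\em Cambareri and Jacques~\cite{CJ}:} Their Thm.~4.1 requires $mp\gtrsim(k+\mu_{\max}^2h)\log^2(m(p+n))$, $n\gtrsim\log mp$ and $\|\g-\bs1\|_\infty<1/31$, together with a restriction on $\x$ for Bernoulli entries. The guaranteed contraction is $1-\mathcal O(1/m)$ per iteration.

\medskip\noindent{\em Ahmed, Recht and Romberg~\cite{ARR}; Li, Ling, Strohmer and Wei~\cite{LLSW}:} For Gaussian $\A$ and complex gains, nuclear norm minimisation succeeds when $N\gtrsim\max(\mu_{\max}^2h,\mu_{\rm p}^2k)\log^3N$~\cite{ARR}. For a partial Fourier subspace, regularised gradient descent succeeds when $N\gtrsim\mu_{\rm p}^2\max(k,h)\log^2N$~\cite{LLSW}. Later analyses~\cite{HH,MWCC,CFWY} concern other algorithms or sharper noise bounds, and retain both logarithmic and coherence factors. To our knowledge, this is the state of the art for a deterministic subspace.

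\medskip\noindent{\em Ling and Strohmer~\cite{LS}:} With several snapshots and no prior on the gains, the equations are linear in $\x$ and the reciprocal gains. This yields stable recovery of invertible complex gains for $mp\gtrsim(m+n)\log^2(m+n)$. Taking reciprocals destroys a subspace prior, so the device does not apply to a single snapshot, which is the difficult case of \eqref{eq:model}.

\medskip\noindent{\em Aghasi et al.~\cite{AAHJ}; Charisopoulos et al.~\cite{CDDD}:} These works reach $N\gtrsim k+h$ when the subspace $\cB$ is \emph{also} Gaussian. The convex program of~\cite{AAHJ} needs the signs of the gains, and its authors raise the extension to deterministic subspaces as an open direction. The method of~\cite{CDDD} needs no signs, and minimises linearisations of an $\ell_1$ loss, as was done for phase retrieval in~\cite{DR}. Our refinement step is a variant of that method.

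\medskip
We borrow several other ideas. Trimming before a spectral initialisation is used in~\cite{CC,DR,CDDD}. Lower bounds obtained by counting large terms follow the small-ball method~\cite{KM}. Our capping of leverage scores is a finite version of the reweighting of Cohen et al.~\cite{Cohen}. Adding Laplace noise so that data can be reused comes from adaptive data analysis~\cite{Dwork}, and tracking a determinant along rank-one updates is standard in online learning~\cite{CCG}.

\subsection{Main Contributions and Outline}

Our main result is Thm.~\ref{thm:main}. In an anti-concentrated model, $N\ge C(k+h)$ measurements suffice for exact recovery in polynomial time, where $C$ depends only on $\alpha$. Nothing is assumed about the subspace, or about the signs, phases and dynamic range of the non-zero gains. The order $k+h$ cannot be improved.

Thm.~\ref{thm:flat} gives the same sample complexity for every sub-Gaussian law, Bernoulli included, when the gains are flat. It covers the whole setting of~\cite[Thm.~4.1]{CJ}, removes the logarithms and the coherence, and replaces $\rho<1/31$ by $\rho\le1$. Our algorithms are not the gradient descent of~\cite{CJ}. Each iteration solves a convex program, and the constants are large and not optimised.

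Sec.~\ref{sec:flat} treats flat gains. Sec.~\ref{sec:arb} reduces arbitrary gains to flat ones. Sec.~\ref{sec:noise} adds noise. All proofs are in the appendices.

\subsection{Notation and Conventions}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\A_S$ for the rows of $\A$ indexed by $S$, $\bs P_\cB$ for the orthogonal projector on $\cB$, and $\bd\odot\cB\coloneqq\{\bd\odot\bga:\bga\in\cB\}$. Since $(\x,\g)$ is defined only up to scaling, we take $\|\x\|=1$. We measure errors by $\Delta(\bxi,\x)$, the sine of the angle between the lines $\K\bxi$ and $\K\x$, which is a metric on lines. The positive constants $c,C$ may change from line to line, and depend only on the parameters named in each statement. Running times count arithmetic operations over the reals.

\section{Blind Calibration of Flat Gains}\label{sec:flat}

\subsection{Recovery Algorithm}

Alg.~\ref{alg:flat} starts from a trimmed spectral estimate, computed by one singular value decomposition. It then repeatedly solves a linearised problem in the $\ell_1$ norm. This is a linear program, or a second-order cone program if $\K=\mathbb C$, and a solution within a factor $2$ suffices.

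\begin{algorithm}[ht]
\caption{Blind Calibration of Flat Gains. Input: $(\y,\A,\cB)$. Parameter: $\eta$.}\label{alg:flat}
\begin{algorithmic}[1]
\STATE Obtain $\bs\psi$ from $\y$ by setting its $\lceil\eta N\rceil$ entries of largest modulus to zero.
\STATE Let $T\bxi\coloneqq\bs P_\cB(\bs\psi\odot\overline{\A\bxi})$, let $\bxi_0$ be a unit vector maximising $\|T\bxi\|$, and let $\tilde\g\coloneqq T\bxi_0$.
\STATE For $j=0,1,\dots$, let $(\bga_{j+1},\bxi_{j+1})$ minimise, within a factor $2$,
\[f_j(\bga,\bxi)\coloneqq\|\bga\odot\A\bxi_j+\tilde\g\odot\A(\bxi-\bxi_j)-\y\|_1\quad\text{over }\bga\in\cB,\ \bxi\in\bxi_0+\bxi_0^\perp.\]
\end{algorithmic}
\end{algorithm}

The constraint on $\bxi$ fixes the scaling, so the iterates should approach
\begin{equation}\label{eq:star}
\x^\star\coloneqq\x/\zeta,\qquad\g^\star\coloneqq\zeta\g,\qquad\text{where }\zeta\coloneqq\bxi_0^*\x.
\end{equation}
Note that $\|\x^\star-\bxi_0\|=\Delta(\bxi_0,\x)/|\zeta|$ and $\Delta(\bxi_j,\x)\le\|\bxi_j-\x^\star\|$.

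\subsection{Convergence Guarantees}

The analysis has three parts. The first concerns the initialisation. It allows noise and slightly anisotropic rows, because both will be needed later.

\begin{proposition}[Initialisation Proximity]\label{prop:init}
Let $\epsilon\in(0,1/8)$. Let the $\ba_i$ be independent, each satisfying \eqref{eq:subg} and $\|\E\,\ba_i\ba_i^*-\bs I_k\|\le\epsilon$, and let $\g\in\cB$ be $(s,\kappa)$-flat. There are $\eta,c,C$ depending only on $(\alpha,s,\kappa,\epsilon)$ such that, if $N\ge C(k+h)$, the following holds with probability at least $1-Ce^{-cN}$. For every $\y=\g\odot\A\x+\bnu$ with $\|\bnu\|_1\le c\sqrt N\|\g\|$, steps 1--2 of Alg.~\ref{alg:flat} give
\[\Delta(\bxi_0,\x)\le\sqrt{8\epsilon},\qquad\|\tilde\g-\g^\star\|\le2\epsilon\|\g\|.\]
\end{proposition}

The second part says that a change of direction of the signal cannot be absorbed by a change of the gains. It only counts indices, so it is insensitive to coherence and remains valid when rows are rescaled.

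\begin{proposition}[Regularity Condition]\label{prop:reg}
In the model of Def.~\ref{def:model}, let $p_0\coloneqq1/(4\alpha^4)$, and fix $\eta\in(0,1)$ and $I\subset\{1,\dots,N\}$. There is $C$ depending only on $\eta$ such that, if $N\ge C(k+h)$, the following holds with probability at least $1-e^{-\eta^2N/2}$. For all $\bga\in\cB$ and $\bxi,\bu\in\K^k$, at least $p_0|I|-\eta N$ indices $i\in I$ satisfy
\begin{equation}\label{eq:count}
|\gamma_i\,\ba_i^\top\bxi+g_i\,\ba_i^\top\bu|\ge\tfrac12|g_i|\dist(\bu,\K\bxi).
\end{equation}
\end{proposition}

The third part is deterministic.

\begin{proposition}[Contraction]\label{prop:contr}
Let $\|\bxi_0\|=1$ and $\y=\g^\star\odot\A\x^\star+\bnu$, where $\g^\star\in\cB$, $\x^\star\in\bxi_0+\bxi_0^\perp$ and $\|\x^\star-\bxi_0\|\le1/2$. Suppose that, for some $\theta>0$ and all $\bga\in\cB$, $\bxi,\bu\in\K^k$,
\begin{align}
\|\bga\odot\A\bxi+\g^\star\odot\A\bu\|_1&\ge\theta\dist(\bu,\K\bxi),\label{eq:lower}\\
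\|(\tilde\g-\g^\star)\odot\A\bu\|_1&\le\tfrac{\theta}{20}\|\bu\|.\label{eq:upper}
\end{align}
If $\|\bnu\|_1\le\theta/20$, then step 3 of Alg.~\ref{alg:flat} gives $\|\bxi_j-\x^\star\|\le4^{-j}+7\|\bnu\|_1/\theta$ for all $j$.
\end{proposition}

\begin{theorem}[Exact Recovery for Flat Gains]\label{thm:flat}
In the model of Def.~\ref{def:model}, let $\g$ be $(s,\kappa)$-flat. There are $\eta,c,C$ depending only on $(\alpha,s,\kappa)$ such that, if $N\ge C(k+h)$, then with probability at least $1-Ce^{-cN}$ Alg.~\ref{alg:flat} satisfies
\[\Delta(\bxi_j,\x)\le4^{-j}\quad\text{for all }j\ge0.\]
Moreover, $\bga_j\to\g^\star$ at the same geometric rate whenever $\bga\mapsto\bga\odot\A\x$ is injective on $\cB$.
\end{theorem}

Without this injectivity, no method can determine the gains, even given $\x$. It holds almost surely in anti-concentrated models, and with high probability under the hypotheses of~\cite{CJ}, by their Prop.~A.4.

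\section{Blind Calibration of Arbitrary Gains}\label{sec:arb}

\subsection{Equalisation Algorithm}

For any weights $\bd$, the data $(\bd\odot\y,\A,\bd\odot\cB)$ describe the same signal, with gains $\bd\odot\g$. We therefore look for weights that make these gains flat. The natural choice $d_i=1/|y_i|$ fails. It produces gains of modulus $1/|\ba_i^\top\x|$, whose second moment is infinite in the Gaussian case. A row in which $\ba_i^\top\x$ happens to be small looks like a weak sensor, and receives too much weight.

We cannot see which rows these are, so we hide \emph{decoys} among them. Each weight is multiplied by $e^{\ell_i}$, where $\ell_i$ is a broad random offset. An overweighted row is then, with constant probability, overweighted because of its offset, which we know. The algorithm reveals a few such decoys at a time. Each revealed decoy raises the leverage scores of the rows that resemble it within $\cB$, and rows with high scores are discarded. Since the offsets are consulted only sparingly, the genuinely bad rows remain indistinguishable from the decoys and are removed with them.

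Let $\bs B$ be a basis matrix of $\cB$ with rows $\bb_i^*$, and write $\g=\bs B\bb$. Given $\beta\in(0,1)$, set
\[\lambda\coloneqq3000/\beta,\qquad L\coloneqq\beta^{-1}\log(12\lambda/\beta),\qquad R\coloneqq\lceil2\beta^{-1}\log N\rceil.\]
For initial weights $\omega_i>0$ and current weights $w_i\ge0$, define
\[\bs H\coloneqq\sum_i\big(w_i+N^{-5/\beta}\omega_i\big)\bb_i\bb_i^*\succ0,\qquad\tau_i\coloneqq w_i\,\bb_i^*\bs H^{-1}\bb_i.\]

\begin{algorithm}[ht]
\caption{Equalisation. Input: $(\y,\cB)$. Parameter: $\beta$.}\label{alg:eq}
\begin{algorithmic}[1]
\STATE Draw independent $\ell_i$ with density $\frac\beta2e^{-\beta|\ell|}$. Set $w_i\coloneqq\omega_i\coloneqq e^{2\ell_i}/|y_i|^2$.
\FOR{each of two sweeps}
\FOR{round $r=R,R-1,\dots,1$}
\STATE \emph{Capping:} while some $\tau_i>1/\lambda$, halve that $w_i$ and update $\bs H$.
\STATE Set $\bs G\coloneqq\bs H$ and $F\coloneqq V\coloneqq\emptyset$.
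\FOR{each $i$ with $w_i>0$, in increasing order}
\IF{$w_i\bb_i^*\bs G^{-1}\bb_i>2/\lambda$}
\STATE Put $i$ in $F$ and add $w_i\bb_i\bb_i^*$ to $\bs G$.
\ELSE
\STATE With probability $(1-e^{-\beta})\,1\{\ell_i\ge L+r\}$, put $i$ in $V$ and subtract $\frac\lambda4w_i\bb_i\bb_i^*$ from $\bs G$.
\ENDIF
\ENDFOR
\STATE Set $w_i\coloneqq0$ for all $i\in F\cup V$.
\ENDFOR
\STATE \emph{Thinning:} set each non-zero $w_i$ to $0$ with probability $1-e^{-\beta\max(\ell_i-L,0)}$.
\ENDFOR
\STATE Return $d_i\coloneqq\sqrt{w_i}$.
\end{algorithmic}
\end{algorithm}

All coins in Alg.~\ref{alg:eq} are tossed independently given the offsets. Since $\tau_i\le N^{5/\beta}w_i/\omega_i$, each weight is halved $\mathcal O(\log N)$ times for fixed $\beta$. The algorithm therefore makes $\mathcal O(N\log N)$ rank-one updates, whatever the dynamic range of the gains.

The complete method, Alg.~\ref{alg:main}, equalises twice. One set of weights is used for the initialisation, and the other for the refinement.

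\begin{algorithm}[ht]
\caption{Blind Calibration of Arbitrary Gains. Input: $(\y,\A,\cB)$. Parameters: $\beta_1,\beta_2,\eta,\Lambda$.}\label{alg:main}
\begin{algorithmic}[1]
\STATE Run Alg.~\ref{alg:eq} with $\beta_1$ to obtain $\bd$, and independently with $\beta_2$ to obtain $\bd'$.
\STATE Obtain $\bxi_0$ by applying steps 1--2 of Alg.~\ref{alg:flat} to $(\bd'\odot\y,\A,\bd'\odot\cB)$.
\STATE Set $\tilde g_i\coloneqq d_iy_i/(\ba_i^\top\bxi_0)$ if this is defined and has modulus at most $\Lambda$, and $\tilde g_i\coloneqq0$ otherwise.
\STATE With this $\bxi_0$ and $\tilde\g$, apply step 3 of Alg.~\ref{alg:flat} to $(\bd\odot\y,\A,\bd\odot\cB)$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Guarantees}

Equalisation must flatten the gains, and it must do so without biasing the sensing vectors. The next proposition gives both properties. The noiseless case is $\bnu=\bs0$.

\begin{proposition}[Equalisation]\label{prop:eq}
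Let $\A,\cB,\g,\x$ be as in Def.~\ref{def:model}, with all $g_i\ne0$. Let $\y=\g\odot(\A\x+\bnu)$, where $\bnu$ is fixed, $\|\bnu\|_\infty\le1$, and $\E|\ba^\top\x+\nu_i|^{-1/\alpha}\le\alpha$ for all $i$. There are $\beta_0,C_0$ depending only on $\alpha$ such that, for every $\beta\le\beta_0$, the output of Alg.~\ref{alg:eq} has the following properties.
\begin{itemize}
\item[(i)] It is measurable with respect to a $\sigma$-field $\mathcal F$ given which the $\ba_i$ are independent. If $d_i>0$, the conditional law of $\ba_i$ has a density $\varrho_i$ with respect to its original law, and $\|\varrho_i-1\|_{L_2}\le C_0\beta\le1/4$.
\item[(ii)] There are $K\ge1$ and $c,C$ depending only on $(\alpha,\beta)$ such that, if $N\ge Ch$, then with probability at least $1-CN^{-c}$,
\[\sum_i|d_ig_i|^{2+\beta/2}\le KN\qquad\text{and}\qquad\#\{i:|d_ig_i|\ge1/K\}\ge(1-\beta)N.\]
\end{itemize}
\end{proposition}

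\begin{theorem}[Exact Recovery for Arbitrary Gains and Subspaces]\label{thm:main}
Let the model of Def.~\ref{def:model} be anti-concentrated, let $\cB$ be any subspace of dimension at most $h$, and let $\g\in\cB$ be any vector with non-zero entries. There are parameters for Alg.~\ref{alg:main} and constants $c,C$, all depending only on $\alpha$, such that, if
\[N\ge C(k+h),\]
then with probability at least $1-CN^{-c}$,
\[\Delta(\bxi_j,\x)\le4^{-j}\quad\text{for all }j\ge0,\]
and the gain estimates $(y_i/\ba_i^\top\bxi_j)_{i\le N}$ converge at the same geometric rate to a non-zero multiple of $\g$.
\end{theorem}

Any polynomial level of confidence costs only a constant factor in $N$.

\begin{corollary}[Higher Confidence]\label{cor:conf}
In the setting of Thm.~\ref{thm:main}, let $t\ge1$ and $N\ge Ct(k+h)$. Running Alg.~\ref{alg:main} on $\mathcal O(t)$ disjoint groups of rows yields estimates of $\x$ with error at most $3\cdot4^{-j}$ after $j$ iterations, with probability at least $1-(Ct/N)^t$.
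\end{corollary}

\begin{remark}[Optimality]
If $\dim\cB=h$ and $N\le k+h-2$, the generic fibres of $(\bga,\bxi)\mapsto\bga\odot\A\bxi$ have dimension at least $2$, by the constant rank theorem. Scaling accounts for only one dimension, so no method can recover a generic pair. If some gains vanish, then almost surely $y_i=0$ exactly for those rows. After they are discarded, Thm.~\ref{thm:main} applies with $N$ replaced by the number of non-zero gains.
\end{remark}

\section{Blind Calibration in the Presence of Noise}\label{sec:noise}

Neither algorithm needs to be modified for noise. With flat gains, the noise may be adversarial. With arbitrary gains, we measure the noise on each sensor relative to the gain of that sensor, since a fixed noise floor would erase the weakest rows.

\begin{theorem}[Stable Recovery]\label{thm:noise}\leavevmode
\begin{itemize}
\item[(i)] Under the hypotheses of Thm.~\ref{thm:flat}, and with the probability stated there, for every $\y=\g\odot\A\x+\bnu$ with $\|\bnu\|_1\le c\sqrt N\|\g\|$, Alg.~\ref{alg:flat} satisfies
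$\Delta(\bxi_j,\x)\le4^{-j}+C\|\bnu\|_1/(\sqrt N\|\g\|)$.
\item[(ii)] Under the hypotheses of Thm.~\ref{thm:main}, let $\y=\g\odot(\A\x+\bnu)$, where $\bnu$ is fixed, $\|\bnu\|_\infty\le c$, and $\E|\ba^\top\x+\nu_i|^{-1/\alpha}\le\alpha$ for all $i$. With the probability stated there, Alg.~\ref{alg:main} satisfies
$\Delta(\bxi_j,\x)\le4^{-j}+C\|\bnu\|/\sqrt N$.
\end{itemize}
\end{theorem}

The moment condition in (ii) is automatic, for a suitable $\alpha$, when $\ba^\top\x$ has a bounded density. In the setting of~\cite{CJ}, with $\sigma=\|\bnu\|/\sqrt N$, part (i) bounds the limiting error on the signal by $\mathcal O(\sigma)$. Their Thm.~5.1 bounds the \emph{squared} error by $\mathcal O(\sigma)$.

\section{Conclusion}

Blind calibration and randomised blind deconvolution can be solved in polynomial time from a number of measurements proportional to the number of unknowns. Logarithmic factors, the coherence of the subspace and the peakiness of the gains play no role in this sample complexity.

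Two questions are not settled here. Our theorems do not cover the case in which the gains are not flat and, at the same time, anti-concentration fails, as it can for Bernoulli vectors. We also do not know whether a method as cheap as gradient descent attains the same rate.

\appendix
\section{Technical Tools}

We use Hoeffding's inequality, the bounded differences inequality, symmetrisation and net arguments in their standard forms~\cite{BLM,V}. We also use Warren's bound~\cite{Warren}, in the form given in~\cite{GJ}: $N$ real polynomials of degree at most $q$ in $n_0\le N$ variables realise at most $(8eqN/n_0)^{n_0}$ sign patterns in $\{-1,0,1\}^N$.

\begin{proposition}[Norms of Submatrices]\label{prop:sub}
Let the $\ba_i$ be independent and satisfy \eqref{eq:subg}, and let $\eta\in(0,1]$ and $k\le\eta N$. With probability at least $1-e^{-\eta N}$, every $S$ with $|S|\le\eta N$ satisfies $\|\A_S\|\le5\alpha\sqrt{\eta\log(e/\eta)N}$. In particular, $\|\A\|\le5\alpha\sqrt N$ with probability at least $1-e^{-N}$ if $k\le N$.
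\end{proposition}

\begin{proof}
For fixed $S$ and a fixed unit vector $\bu$, Markov's inequality gives $\Pro[\|\A_S\bu\|^2>\alpha^2t]\le2^{|S|}e^{-t}$. There are at most $(e/\eta)^{\eta N}$ sets $S$, and the unit sphere has a $\frac12$-net of at most $5^{2k}$ points. Take $t=6\eta\log(e/\eta)N$ and apply a union bound. Passing from the net to the sphere costs a factor $2$.
\end{proof}

\section{Proofs on the Recovery of Flat Gains}

\begin{proof}[Proof of Prop.~\ref{prop:init}]
By homogeneity, assume $\|\g\|^2=N$. Let $\y^0\coloneqq\g\odot\A\x$. By flatness and \eqref{eq:subg}, $\sum_i\E|y_i^0|^{2+s}\le C_1N$, with $C_1$ depending only on $(\alpha,s,\kappa)$. Let $\Lambda$ be large, and set $\eta\coloneqq\Lambda^{-2-s/2}$. We compare $T$ with
\[T^0\bxi\coloneqq\bs P_\cB(\bs\psi^0\odot\overline{\A\bxi}),\qquad\psi_i^0\coloneqq y_i^0\,1\{|y_i^0|\le\Lambda\}.\]

\noindent{\em Step 1: Trimming.} The set $S_0\coloneqq\{i:|y_i^0|>\Lambda\}$ has expected size at most $C_1\Lambda^{-2-s}N\le\eta N/4$. Hence $|S_0|\le\eta N/2$ with probability at least $1-e^{-cN}$. If $\|\bnu\|_1\le\eta N/(2\Lambda)$, the set $S_1\coloneqq\{i:|\nu_i|>1/\Lambda\}$ also has size at most $\eta N/2$. So at most $\eta N$ entries of $\y$ exceed $\Lambda+1$ in modulus, and $\|\bs\psi\|_\infty\le\Lambda+1$.

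Let $S$ be the union of $S_0$, $S_1$ and the trimmed indices, so that $|S|\le3\eta N$. The entries of $\bs\psi-\bs\psi^0$ have modulus at most $1/\Lambda$ outside $S$, and at most $3\Lambda$ on $S$. By Prop.~\ref{prop:sub},
\[\|T-T^0\|\le\|\A\|/\Lambda+3\Lambda\|\A_S\|\le30\alpha\big(\Lambda^{-1}+\Lambda\sqrt{\eta\log(e/\eta)}\big)\sqrt N.\]

\noindent{\em Step 2: Expectation.} For a unit vector $\bxi$, the covariance hypothesis gives $|\E[y_i^0\,\overline{\ba_i^\top\bxi}]-g_i\,\bxi^*\x|\le\epsilon|g_i|$. By Cauchy--Schwarz,
\[\big|\E[(y_i^0-\psi_i^0)\,\overline{\ba_i^\top\bxi}]\big|^2\le2\Lambda^{-s}\,\E|y_i^0|^{2+s}.\]
Since $\bs P_\cB\g=\g$, it follows that $\|\E T^0\bxi-(\bxi^*\x)\g\|\le(\epsilon+\sqrt{2C_1}\,\Lambda^{-s/2})\sqrt N$.

\smallskip\noindent{\em Step 3: Concentration.} For unit vectors $\bga\in\cB$ and $\bxi$, the quantity $\bga^*T^0\bxi=\sum_i\bar\gamma_i\psi_i^0\,\overline{\ba_i^\top\bxi}$ is a sum of independent terms with sub-Gaussian norms at most $\alpha\Lambda|\gamma_i|$. It deviates from its mean by more than $\sqrt N/(2\Lambda)$ with probability at most $4e^{-cN}$. A union bound over at most $9^{2(k+h)}$ pairs of points in two $\frac14$-nets gives $\|T^0-\E T^0\|\le\sqrt N/\Lambda$ with probability at least $1-Ce^{-cN}$.

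\smallskip
As $\Lambda\to\infty$, we have $\Lambda\sqrt{\eta\log(e/\eta)}\to0$. So for $\Lambda$ large enough, the three steps give $\|T\bxi-(\bxi^*\x)\g\|\le2\epsilon\|\g\|$ for all unit $\bxi$. At $\bxi=\bxi_0$ this is the bound on $\tilde\g$. Finally, $\|T\bxi_0\|\ge\|T\x\|$ implies $|\bxi_0^*\x|\ge1-4\epsilon$, and so $\Delta(\bxi_0,\x)^2\le8\epsilon$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:reg}]
For a unit vector $\bu$, we have $\E|\ba^\top\bu|^2=1$ and, by \eqref{eq:subg}, $\E|\ba^\top\bu|^4\le2\alpha^4$. The Paley--Zygmund inequality gives $\Pro[|\ba^\top\bu|\ge1/2]\ge p_0$. For arbitrary $\bu$ we have $\|\gamma_i\bxi+g_i\bu\|\ge|g_i|\dist(\bu,\K\bxi)$. Hence, for fixed $(\bga,\bxi,\bu)$, each event \eqref{eq:count} has probability at least $p_0$.

Treat $\delta\coloneqq\dist(\bu,\K\bxi)$ as a free variable. For fixed $\A$, \eqref{eq:count} states that $4|\gamma_i\ba_i^\top\bxi+g_i\ba_i^\top\bu|^2-|g_i|^2\delta^2\ge0$. This is a polynomial of degree at most $4$ in at most $n_0\coloneqq2h+4k+1$ real variables. By Warren's bound, the indicators of \eqref{eq:count} form at most $(32eN/n_0)^{n_0}$ distinct vectors.

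By symmetrisation and the maximal inequality for finitely many Rademacher sums, the largest deviation of the count from its mean has expectation at most an absolute constant times $\sqrt{Nn_0\log(32eN/n_0)}$. This is at most $\eta N/2$ when $N\ge C(k+h)$. Changing one row changes the largest deviation by at most $1$, so the bounded differences inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:contr}]
Let $\delta_j\coloneqq\|\bxi_j-\x^\star\|$, and assume inductively that $\delta_j\le1/2$. Then $\|\bxi_j-\bxi_0\|\le1$, and $\|\bxi_j\|^2=1+\|\bxi_j-\bxi_0\|^2\le2$. For $\bu\perp\bxi_0$ we have $|\bxi_j^*\bu|\le\|\bxi_j-\bxi_0\|\|\bu\|$, and therefore
\[\dist(\bu,\K\bxi_j)\ge\|\bu\|/\|\bxi_j\|\ge\|\bu\|/\sqrt2.\]
The point $(\g^\star,\x^\star)$ is feasible, and its residual in $f_j$ is $(\tilde\g-\g^\star)\odot\A(\x^\star-\bxi_j)-\bnu$. By \eqref{eq:upper}, this has $\ell_1$ norm at most $\theta\delta_j/20+\|\bnu\|_1$. The residual at $(\bga_{j+1},\bxi_{j+1})$ is at most twice as large. Subtracting the two residuals gives
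\begin{equation}\label{eq:res}
\|(\bga_{j+1}-\g^\star)\odot\A\bxi_j+\tilde\g\odot\A(\bxi_{j+1}-\x^\star)\|_1\le3\big(\theta\delta_j/20+\|\bnu\|_1\big).
\end{equation}
Since $\bxi_{j+1}-\x^\star\perp\bxi_0$, \eqref{eq:lower} and \eqref{eq:upper} show that the left-hand side is at least $(1/\sqrt2-1/20)\theta\delta_{j+1}\ge0.65\,\theta\delta_{j+1}$. Thus $\delta_{j+1}\le\delta_j/4+5\|\bnu\|_1/\theta\le1/2$. Iterating this inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:flat} and Thm.~\ref{thm:noise}(i)]
Assume $\|\g\|^2=N$, and let $I\coloneqq\{i:|g_i|\ge1/2\}$. By H\"older's inequality,
\[\tfrac34N\le\sum_{i\in I}|g_i|^2\le(\kappa N)^{2/(2+s)}|I|^{s/(2+s)},\]
so $|I|\ge c_1N$ with $c_1$ depending only on $(s,\kappa)$.

Apply Prop.~\ref{prop:init} with some $\epsilon\le1/128$. Then $|\zeta|\ge1/2$ and $\|\x^\star-\bxi_0\|\le1/2$. Prop.~\ref{prop:reg}, with tolerance $p_0c_1/2$ and with $\zeta\bu$ in place of $\bu$, gives \eqref{eq:lower} with $\theta\coloneqq p_0c_1N/16$. Moreover,
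\[\|(\tilde\g-\g^\star)\odot\A\bu\|_1\le\|\tilde\g-\g^\star\|\,\|\A\|\,\|\bu\|\le10\alpha\epsilon N\|\bu\|,\]
which gives \eqref{eq:upper} once $\epsilon$ is small enough. Prop.~\ref{prop:contr} now yields both bounds on $\Delta(\bxi_j,\x)$.

When $\bnu=\bs0$, \eqref{eq:res} gives $\|(\bga_{j+1}-\g^\star)\odot\A\bxi_j\|_1=\mathcal O(4^{-j})$. If $\bga\mapsto\bga\odot\A\x$ is injective on $\cB$, the maps $\bga\mapsto\bga\odot\A\bxi_j$ are uniformly bounded below on $\cB$ for large $j$. Hence $\|\bga_j-\g^\star\|=\mathcal O(4^{-j})$.
\end{proof}

\section{Proofs on the Equalisation Algorithm}

\begin{proof}[Proof of Prop.~\ref{prop:eq}]
The analysis uses the following quantities, which the algorithm does not know:
\[z_i\coloneqq\log|\ba_i^\top\x+\nu_i|,\qquad D_i\coloneqq\ell_i-z_i,\qquad M_i\coloneqq w_i|g_i|^2,\qquad\Phi\coloneqq\bb^*\bs H\bb.\]
We have $\omega_i|g_i|^2=e^{2D_i}$, and weights never increase. Hence $M_i\le e^{2D_i}$ at all times, and
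\begin{equation}\label{eq:Phi}
\Phi=\sum_iM_i+N^{-5/\beta}\sum_ie^{2D_i}.
\end{equation}
The hypotheses give $\E e^{|z_i|/\alpha}\le\alpha+2$. By Jensen's inequality, we may take $\beta_0$ so small that $\E e^{2\beta|z_i|}\le2$. Call a row \emph{live} if it has not been put in a set $F$ or $V$, or removed by a thinning.

\medskip\noindent{\em Step 1: Conditional laws.} At any moment, let the \emph{history} consist of $(D_i)_{i\le N}$ and the outcomes of the coins tossed so far. Since $\g$ is fixed, the history determines the weights, the matrix $\bs G$, and which coin is tossed next. The bias of a coin for row $i$ depends only on $\ell_i=D_i+z_i$.

Given $(D_i)_{i\le N}$, the $\ba_i$ are independent, with densities proportional to $e^{-\beta|D_i+z_i|}$ with respect to their original law. The likelihood of the coin outcomes is a product of one factor per row. So the $\ba_i$ remain independent given the history. For a live row, the conditional density $\varrho_i$ is proportional to $\phi(D_i+z_i)$, where $\phi(\ell)$ is $e^{-\beta|\ell|}$ times the probability that a row with offset $\ell$ survives the coins tossed for row $i$ so far.

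A coin in round $r$ contributes to $\log\phi$ a jump of size $\beta$ at $\ell=L+r$, and each value of $r$ occurs at most twice. Each of the two thinnings contributes a $\beta$-Lipschitz term. Therefore
\[|\log\phi(\ell)-\log\phi(\ell')|\le5\beta(1+|\ell-\ell'|).\]
Let $f\coloneqq\phi(D_i+z_i)/\phi(D_i)$, regarded as a function of $\ba_i$ with $D_i$ fixed. Then $|f-1|\le5\beta(1+|z_i|)e^{5\beta(1+|z_i|)}$. For $\beta\le1/(20\alpha)$, this has $L_2$ norm at most $\beta$ times a constant depending only on $\alpha$. Since $\varrho_i=f/\E f$, after reducing $\beta_0$ we obtain $\|\varrho_i-1\|_{L_2}\le C_0\beta\le1/4$. Taking $\mathcal F$ to be generated by the final history proves (i).

We record two consequences. Let $z_0\coloneqq\alpha\log(2\alpha)$. By Markov's inequality, $\Pro[z_i\ge-z_0]\ge1/2$, so this event has conditional probability at least $1/4$ for a live row. Hence, given the history just before its coin is tossed in round $r$,
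\begin{equation}\label{eq:hit}
\text{a live row with }D_i\ge L+r+z_0\text{ enters }V\text{ with probability at least }(1-e^{-\beta})/4\ge\beta/8.
\end{equation}
Also, by Cauchy--Schwarz, the conditional probability $p_i$ that a live row survives a thinning satisfies
\begin{equation}\label{eq:thin}
p_i\le\E\big[\varrho_i\,e^{-\beta z_i}\big]\,e^{\beta(L-D_i)}\le2e^{\beta(L-D_i)}.
\end{equation}

\noindent{\em Step 2: One round.} We claim that in every round, with $M_i$ and $\Phi$ evaluated just after capping,
\begin{equation}\label{eq:round}
\sum_{i\in V}M_i\le\frac{8\Phi}{\lambda}\qquad\text{and}\qquad|F|\le2\lambda|V|.
\end{equation}
A subtraction occurs only when $\frac\lambda4w_i\bb_i^*\bs G^{-1}\bb_i\le\frac12$. It therefore keeps $\bs G$ positive definite, and multiplies $\det\bs G$ by at least $1/2$. At the end of the round,
\[0\le\bb^*\bs G\bb=\Phi+\sum_{i\in F}M_i-\frac\lambda4\sum_{i\in V}M_i\le2\Phi-\frac\lambda4\sum_{i\in V}M_i,\]
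which proves the first inequality.

Each addition multiplies $\det\bs G$ by more than $1+2/\lambda$. On the other hand, $\bs G\preceq\bs H+\sum_{i\in F}w_i\bb_i\bb_i^*$, and all $\tau_i\le1/\lambda$ after capping. Thus
\[(1+2/\lambda)^{|F|}\,2^{-|V|}\le\frac{\det\bs G}{\det\bs H}\le\exp\Big(\sum_{i\in F}\tau_i\Big)\le e^{|F|/\lambda}.\]
Since $\log(1+2/\lambda)\ge3/(2\lambda)$, the second inequality follows.

\medskip\noindent{\em Step 3: Most rows keep their weight.} We have $\Pro[\ell_i\ge L]=\frac12e^{-\beta L}=\beta/(24\lambda)$. So with probability at least $1-e^{-cN}$, at most $\beta N/(12\lambda)$ rows have $\ell_i\ge L$. Only these rows can enter a set $V$ or be thinned, and each does so at most once. By \eqref{eq:round}, the total number of rows ever discarded is at most $(2\lambda+1)\beta N/(12\lambda)\le\beta N/4$.

Just after its last halving, a row has $\tau_i>1/(2\lambda)$. This persists while the row is live, since $\bs H$ only decreases. As $\sum_i\tau_i\le h$, at most $2\lambda h\le\beta N/4$ of the final live rows have ever been halved.

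Finally, $\Pro[D_i<-L]\le e^{-\beta L}\,\E e^{\beta z_i}\le\beta/4$. So with probability at least $1-e^{-cN}$, at most $\beta N/2$ rows have $D_i<-L$. At least $(1-\beta)N$ rows remain, and they satisfy $|d_ig_i|=e^{D_i}\ge e^{-L}$. This is the second assertion of (ii).

\medskip\noindent{\em Step 4: The first sweep.} We have $\Pro[D_i>t]\le e^{-\beta t}\,\E e^{-\beta z_i}\le2e^{-\beta t}$. So with probability at least $1-2/N$, all $D_i\le2\beta^{-1}\log N$. From now on we condition on values $(D_i)_{i\le N}$ with this property. Then $\sum_ie^{2D_i}\le N^{5/\beta}$. Hence the last term of \eqref{eq:Phi} is at most $1$, and $\Phi\le2N^{5/\beta}$ at all times.

Within a sweep, let $\Phi_r$ be the value of $\Phi$ before round $r$, and let $\Phi_0$ be its value after round $1$. Let $U_r$ be the sum of $M_i$, after capping, over the rows that have $D_i\ge L+r+z_0$ and whose coin is tossed in round $r$. Every other row that is live after this round has $M_i\le e^{2(L+r+z_0)}$. Therefore
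\begin{equation}\label{eq:rec}
\Phi_{r-1}\le U_r+CNe^{2r}.
\end{equation}
For each coin tossed in round $r$, let $X_i\coloneqq M_i\,1\{i\in V\}$, and let $\bar X_i$ be its conditional expectation just before the toss. By \eqref{eq:round} and \eqref{eq:hit},
\begin{equation}\label{eq:X}
\sum_iX_i\le\frac{8\Phi_r}{\lambda}\qquad\text{and}\qquad\sum_i\bar X_i\ge\frac\beta8\,U_r.
\end{equation}
The two sums have the same expectation, so $\E U_r\le\frac{64}{\beta\lambda}\E\Phi_r\le e^{-3}\E\Phi_r$. Iterating \eqref{eq:rec}, and using $e^{-3R}\le N^{-6/\beta}$, we obtain
\begin{equation}\label{eq:iter}
\E\Phi_0\le2N^{5/\beta}e^{-3R}+CN\sum_{r\ge1}e^{-3(r-1)+2r}\le CN.
\end{equation}

\noindent{\em Step 5: The first thinning.} Since $M_i^{\beta/2}\le e^{\beta D_i}$, \eqref{eq:thin} gives $p_iM_i^{1+\beta/2}\le2e^{\beta L}M_i$. So after the thinning, $\E\sum_iM_i^{1+\beta/2}\le CN$. By Markov's inequality, this sum is at most $N^{1+\beta/16}$ with probability at least $1-CN^{-\beta/16}$. We condition on a history for which this holds. Since $(1+\frac\beta{16})(1+\frac\beta4)\le(1-\frac\beta{16})(1+\frac\beta2)$, from this moment on
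\begin{equation}\label{eq:max}
\max\big(M_i,\,M_i^{1+\beta/4}\big)\le Q\coloneqq N^{1-\beta/16}\quad\text{for all }i.
\end{equation}

\noindent{\em Step 6: The second sweep.} Now $0\le X_i\le Q$. Since $e^{-t}\le1-t/2$ on $[0,1]$, the partial products of $\exp\big((\frac12\bar X_i-X_i)/Q\big)$ form a supermartingale. Hence, in each round, $\frac12\sum_i\bar X_i\le\sum_iX_i+N$ with probability at least $1-e^{-N/Q}$. By \eqref{eq:X}, this implies
\[U_r\le\frac{128}{\beta\lambda}\Phi_r+\frac{16N}{\beta}\le e^{-3}\Phi_r+CN.\]
We iterate \eqref{eq:rec} as in \eqref{eq:iter}. This gives $\Phi_0\le CN$ at the end of the second sweep, with probability at least $1-R\exp(-N^{\beta/16})$.

\medskip\noindent{\em Step 7: The second thinning.} The sum $Y\coloneqq\sum_i|d_ig_i|^{2+\beta/2}$ is the sum of $M_i^{1+\beta/4}$ over the rows that survive this thinning. Given the preceding history, these rows survive independently, by Step 1. We have $p_iM_i^{\beta/4}\le2e^{\beta L}$: this is trivial if $M_i\le1$, and otherwise it follows as in Step 5. So $Y$ has conditional mean at most $2e^{\beta L}\Phi_0\le CN$. By \eqref{eq:max}, its conditional variance is at most $CNQ$. Chebyshev's inequality gives $Y\le(C+1)N$ with probability at least $1-CN^{-\beta/16}$. This is the first assertion of (ii).
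\end{proof}

\section{Proofs on the Recovery of Arbitrary Gains}

\begin{proof}[Proof of Thm.~\ref{thm:main} and Thm.~\ref{thm:noise}(ii)]
Write $\bs v\coloneqq\A\x+\bnu$, so that $\y=\g\odot\bs v$. The constants are chosen in the order $\beta_1,\eta_1,\Lambda,\epsilon,\beta_2,\eta$, and each depends only on $\alpha$. Steps 1 and 2 assume that
\begin{equation}\label{eq:goal}
\Delta(\bxi_0,\x)\le\epsilon\le1/4\qquad\text{and}\qquad\|\bnu\|_\infty\le\epsilon.
\end{equation}
Step 3 establishes the first of these. With $\zeta$ and $\x^\star$ as in \eqref{eq:star}, they imply $1/2\le|\zeta|\le1$ and $\|\x^\star-\bxi_0\|\le2\epsilon$. In this proof, $\g^\star\coloneqq\zeta\,\bd\odot\g$.

\medskip\noindent{\em Step 1: The lower bound \eqref{eq:lower}.} Take $\beta_1\coloneqq\min(\beta_0,p_0/4)$, and let $K$ be the corresponding constant of Prop.~\ref{prop:eq}. On the event of that proposition, Jensen's inequality gives $\|\bd\odot\g\|^2\le KN$.

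Apply Prop.~\ref{prop:reg} to the \emph{original} pair $(\g,\cB)$, with $I=\{1,\dots,N\}$ and tolerance $p_0/4$. For any $(\bga,\bxi,\zeta\bu)$, at least $3p_0N/4$ indices satisfy \eqref{eq:count}. At least $p_0N/2$ of these also have $|d_ig_i|\ge1/K$. Multiplying \eqref{eq:count} by $d_i$ and summing gives \eqref{eq:lower} on $\bd\odot\cB$, with $\theta\coloneqq p_0N/(8K)$. No independence between $\bd$ and $\A$ is used here.

\medskip\noindent{\em Step 2: The upper bound \eqref{eq:upper}.} For $\eta_1\in(0,1/3)$, set $\Lambda\coloneqq2\sqrt{K/\eta_1}$ and $\vartheta\coloneqq(\eta_1/(2\alpha))^\alpha$. Let
\[\bs\delta\coloneqq\bs v/\zeta-\A\bxi_0=\A(\x^\star-\bxi_0)+\bnu/\zeta.\]
Then $d_iy_i=g_i^\star(\ba_i^\top\bxi_0+\delta_i)$, and $\|\bs\delta\|\le12\alpha\epsilon\sqrt N$ by Prop.~\ref{prop:sub}. Define
\[S\coloneqq\{i:|d_ig_i|>\Lambda/2\}\cup\{i:|v_i|<\vartheta\}\cup\{i:|\delta_i|>\eta_1\vartheta/2\}.\]
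Each of these three sets has at most $\eta_1N$ elements. For the first, this follows from $\|\bd\odot\g\|^2\le KN$. For the second, it holds with probability at least $1-e^{-cN}$, because $\Pro[|v_i|<\vartheta]\le\alpha\vartheta^{1/\alpha}=\eta_1/2$. For the third, it holds if $\epsilon$ is small enough in terms of $\eta_1$ and $\alpha$.

Outside $S$, we have $|\ba_i^\top\bxi_0|\ge\vartheta/2$. So the ratio $d_iy_i/\ba_i^\top\bxi_0$ is within $\eta_1|g_i^\star|$ of $g_i^\star$, has modulus at most $\Lambda$, and equals $\tilde g_i$. On $S$, the vector $\tilde\g-\g^\star$ has norm at most $\Lambda\sqrt{3\eta_1N}+\sqrt{KN}\le5\sqrt{KN}$. By Cauchy--Schwarz and Prop.~\ref{prop:sub},
\[\|(\tilde\g-\g^\star)\odot\A\bu\|_1\le\sqrt{KN}\,\big(\eta_1\|\A\|+5\|\A_S\|\big)\|\bu\|\le50\alpha N\sqrt{K\eta_1\log(e/\eta_1)}\;\|\bu\|.\]
Fix $\eta_1$ so that this is at most $\theta\|\bu\|/20$. This in turn fixes $\Lambda$ and $\epsilon$.

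\medskip\noindent{\em Step 3: The initialisation.} Choose $\beta_2\le\min(\beta_0,1/2)$ with $2\alpha^2C_0\beta_2\le\epsilon^2/8$. Condition on the $\sigma$-field $\mathcal F$ of the run that produced $\bd'$. This fixes $\bd'\odot\g$ and $\bd'\odot\cB$. With probability at least $1-CN^{-c}$, the conclusion of Prop.~\ref{prop:eq}(ii) holds for $\bd'$, with some constant $K'$. Then $\|\bd'\odot\g\|^2\ge N/(2K'^2)$, and so $\bd'\odot\g$ is $(\beta_2/2,\kappa)$-flat, with $\kappa$ depending only on $\alpha$.

Rows with $d_i'=0$ do not enter the operator $T$, so we may replace them by independent copies of $\ba$. For the other rows, Prop.~\ref{prop:eq}(i) and Cauchy--Schwarz give, for every unit vector $\bu$,
\[\E\big[\varrho_i\,e^{|\ba_i^\top\bu|^2/(4\alpha^2)}\big]\le\tfrac54\,2^{1/4}\le2,\qquad\big|\E\big[(\varrho_i-1)|\ba_i^\top\bu|^2\big]\big|\le2\alpha^2C_0\beta_2\le\epsilon^2/8.\]
Thus, given $\mathcal F$, the rows are independent and satisfy the hypotheses of Prop.~\ref{prop:init}, with $2\alpha$ in place of $\alpha$ and $\epsilon^2/8$ in place of $\epsilon$. The additive noise $\bd'\odot\g\odot\bnu$ has $\ell_1$ norm at most $\sqrt N\|\bd'\odot\g\|\|\bnu\|_\infty$, which is admissible if $\|\bnu\|_\infty\le c$. With the trimming parameter $\eta$ supplied by Prop.~\ref{prop:init}, we obtain \eqref{eq:goal} with conditional probability at least $1-Ce^{-cN}$.

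\medskip\noindent{\em Step 4: Conclusion.} All the events above hold together with probability at least $1-CN^{-c}$. We have $\bd\odot\y=\g^\star\odot\A\x^\star+\bd\odot\g\odot\bnu$. The last term has $\ell_1$ norm at most $\sqrt{KN}\|\bnu\|$, which is at most $\theta/20$ if $\|\bnu\|_\infty\le c$. Prop.~\ref{prop:contr} gives
\[\Delta(\bxi_j,\x)\le\|\bxi_j-\x^\star\|\le4^{-j}+C\|\bnu\|/\sqrt N.\]
If $\bnu=\bs0$, then almost surely $\ba_i^\top\x\ne0$ for all $i$. Hence $y_i/\ba_i^\top\bxi_j\to y_i/\ba_i^\top\x^\star=\zeta g_i$ at the rate $4^{-j}$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:conf}]
Let $c$ be the exponent in Thm.~\ref{thm:main}, and split the rows into $J\coloneqq\lceil2t/c\rceil$ groups of nearly equal size. The restriction of $\cB$ to each group has dimension at most $h$. The runs fail independently, each with probability at most $\delta\coloneqq C'(t/N)^c$, where $C'$ depends only on $\alpha$. For $C$ large enough, $\delta\le1/4$. So at least half of the runs fail with probability at most $(4\delta)^{J/2}\le(Ct/N)^t$.

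Suppose that more than half succeed. At iteration $j$, return the estimate that is the centre of the smallest $\Delta$-ball containing more than half of the $J$ estimates. This ball has radius at most $2\cdot4^{-j}$ and contains a successful estimate. Its centre is therefore within $3\cdot4^{-j}$ of $\x$.
\end{proof}

\end{document}
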